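\documentclass[doublecol]{epl2}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\dd}{\mathrm{d}}

\title{Bursts of a high-frequency signal in a noisy bistable system: unbounded stochastic resonance gains and their optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We determine how far an auxiliary periodic signal can raise the stochastic resonance gain of a single overdamped bistable system driven by white noise and a subthreshold sinusoid of amplitude $A$. A gain of about $1.2$ is known to be attainable with a steady high-frequency (HF) signal. We prove that the same HF signal, applied in two bursts per period, gives a weak-noise gain above $229$ for the same sinusoid. For slow sinusoids the bursts reach $K/A^2$, with $K\approx7.38$. As $A\to0$, no auxiliary signal of half the period does better, whatever its waveform and the noise strength. We also prove that the gain is unbounded when the auxiliary signal is monochromatic and subthreshold.
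}

\begin{document}

\maketitle

Stochastic resonance (SR) is the best known example of noise helping a weak periodic signal to emerge from a nonlinear system~\cite{gam98}. Whether the output is also cleaner than the input is measured by the SR gain, i.e., the output signal-to-noise ratio (SNR) divided by the input SNR. For the overdamped double well with white Gaussian noise, the gain depends strongly on the waveform. Subthreshold pulses and rectangular signals can give values above unity~\cite{gin01,cas03}. Sinusoids are much less favourable, and in~\cite{han00} such values were found only for suprathreshold amplitudes. Other approaches change the device, using a saturating system~\cite{cha08}, coupled bistable units~\cite{cas06}, or arrays of static elements in non-Gaussian noise~\cite{dua14}.

A strong high-frequency (HF) signal leaves the device untouched. It lowers the effective barrier~\cite{cas04}, and this improves the gain for square waves~\cite{chi05}. Casado-Pascual, Cubero and Baltan\'as~\cite{cas07} used it to map a subthreshold sinusoid onto a suprathreshold one, and obtained a gain of about $1.2$. We know of no substantially larger value for a subthreshold sinusoid in a single double well, nor of any result on the best that an auxiliary signal can do. The mechanisms used below do have precedents. A system released from an unstable symmetric state chooses its branch according to a very weak bias~\cite{kon85}. This principle underlies clocked comparators and bifurcation amplifiers~\cite{kar11}, and stochastic resetting to the unstable state has recently been shown to amplify weak signals~\cite{wan26}. Likewise, a second periodic signal can control SR~\cite{gam99,sch05}, and a drive tuned close to threshold amplifies weak forces~\cite{sav05}.

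In this work we prove that the gain can be made arbitrarily large, and we find its optimal value for weak and slow sinusoids. We first bound from below the gain produced by bursts of an HF signal, then derive a matching upper bound, and finally treat a monochromatic auxiliary signal. As in~\cite{cas07}, let us consider the dimensionless Langevin equation
\begin{equation}
\dot x=x-x^3+F(t)+Y(t)+\xi(t)\,.
\label{lang}
\end{equation}
Here $\xi$ is centred Gaussian white noise with $\langle\xi(t)\xi(t')\rangle=2D\delta(t-t')$. The signal of interest is $F(t)=A\cos\Omega t$, with period $T=2\pi/\Omega$ and $0<A\le A_{\rm th}=2/\sqrt{27}$. The auxiliary signal $Y$ is bounded and piecewise continuous, and has period $T/N$ for some integer $N\ge2$. Therefore $Y$ alone produces no spectral line at $\Omega$, either at the input or at the output.

The quantifiers are also those of~\cite{cas07}. We write $\langle\cdot\rangle$ for the noise average once transients have died out, $\av{\cdot}$ for its long-time average, and $\|f\|^2=\av{|f|^2}$. The output line at $\Omega$ has weight $M^2/2$, where $M=2|\av{xe^{-i\Omega t}}|$. It stands on the background
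\begin{equation}
S=\frac2\pi\int_0^\infty\dd\tau\,C_{\rm incoh}(\tau)\cos\Omega\tau\,,
\label{back}
\end{equation}
$C_{\rm incoh}(\tau)$ being the period average of the covariance of $x(t+\tau)$ and $x(t)$. The output SNR is $M^2/(2S)$, the input SNR is $\pi A^2/(4D)$, and the gain $G$ is their ratio. In what follows, $C$ and $b$ denote positive constants that may change from line to line.

It is convenient to express $G$ through the sensitivity of the trajectories. Let $k(t)=3x(t)^2-1$ and
\begin{equation}
J(t,t')=\frac{\partial x(t')}{\partial x(t)}=\exp\Big[-\int_t^{t'}k\Big]\le e^{t'-t}.
\label{jac}
\end{equation}
Denote by $\langle\cdot\rangle_t$ the average conditioned on the noise up to time $t$. For each $D>0$,
\begin{equation}
\langle J(t,t')\rangle_t\le Ce^{-b(t'-t)}
\label{decay}
\end{equation}
uniformly in $x(t)$. Indeed, the cubic force bounds $\langle x(t+1)^2\rangle_t$ uniformly, and the noise is nondegenerate, so Doeblin's condition holds~\cite{mey93}. Hence the oscillation of $\langle x(t')\rangle_{t+1}$ as a function of $x(t+1)$ decays exponentially with $t'-t$. By the Bismut-Elworthy-Li formula~\cite{elw94} and eq.~(\ref{jac}), the left-hand side of eq.~(\ref{decay}) is at most $CD^{-1/2}$ times this oscillation. In particular, solutions started in the remote past with the same noise merge, and their common limit is the asymptotic process $x(t)$. We may now define the bounded process
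\begin{equation}
h(t)=\int_t^\infty\dd t'\,e^{-i\Omega t'}\langle J(t,t')\rangle_t\,.
\label{h}
\end{equation}
The Clark-Ocone formula~\cite{nua06} writes the fluctuation of a functional of $\xi$ as the stochastic integral of its conditionally averaged derivative with respect to $\xi(t)$. For $\int_0^L\dd t'\,xe^{-i\Omega t'}$ this derivative is eq.~(\ref{h}) with $t'$ restricted to $[0,L]$, so the variance is $2DL\|h\|^2+O(1)$ as $L\to\infty$. By eq.~(\ref{back}), the same variance is $\pi SL+o(L)$. Thus
\begin{equation}
G=\frac{M^2}{A^2\|h\|^2}\,.
\label{gain}
\end{equation}
Representations of this kind are familiar from fluctuation-response theory~\cite{dec25,vu26}.

Suppose that for $D=0$ eq.~(\ref{lang}) has exactly one periodic solution $x_0(t)$, and that $J(0,T)<1$ on it. Then
\begin{equation}
\lim_{D\to0}G=G_0\,,
\label{weak}
\end{equation}
where $G_0$ is eq.~(\ref{gain}) evaluated on $x_0$. To prove this, we must check that rare excursions do not contribute. The noiseless period map is increasing and has bounded range, so all solutions approach $x_0$ uniformly. Hence there is a multiple $L$ of $T$ such that $J(t,t+L)\le1/4$ for all initial data. Since $k\ge-1$, a noisy and a noiseless solution starting at the same point differ in mean square by at most $D(e^{2L}-1)$ during a time $L$. Moreover, $J(t,t')=e^{t'-t}\exp(-3\int_t^{t'}x^2)$ is a Lipschitz function of the $L^2$ norm of the path. Over times up to $L$, the noisy and noiseless values of $J$ therefore differ in mean by $O(\sqrt D)$, uniformly in the initial data. For small $D$ this gives $\langle J(t,t+L)\rangle_t\le1/2$, and the Markov property yields eq.~(\ref{decay}) with constants independent of $D$. The same estimates show that the periodic function $\delta(t)=\langle|x(t)-x_0(t)|\rangle$ obeys $\delta\le\delta/2+O(\sqrt D)$. Equation~(\ref{weak}) follows by dominated convergence.

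Let us now apply the HF signal in bursts. We fix $0<\theta<\pi/2$ and let the bursts occupy the intervals $\theta\le\Omega t\le\pi-\theta$ (mod $\pi$). In a burst beginning at $t_b$ we take
\begin{equation}
Y(t)=r\omega\cos[\omega(t-t_b)]\,,
\label{burst}
\end{equation}
with $\omega$ such that the burst contains a whole number of cycles. Between bursts, $Y=0$. This signal has period $T/2$. It is the derivative of the continuous function $y(t)$ equal to $r\sin[\omega(t-t_b)]$ in the bursts and to zero elsewhere.

For $D=0$, the variable $z=x-y$ obeys $\dot z=(z+y)-(z+y)^3+F$. After one period $z$ lies in a bounded interval independent of $\omega$, and there $\dot z$ is bounded as well. One integration by parts then shows that the oscillating terms in this equation, and in the exponent of eq.~(\ref{jac}), contribute $O(1/\omega)$ over finite times. By Gronwall's inequality, as $\omega\to\infty$ both $z$ and $J$ converge, uniformly for bounded times and initial data, to those of the effective dynamics~\cite{cas04,cas07}
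\begin{equation}
\dot z=c(t)z-z^3+F(t)\,,\qquad k=3z^2-c(t)\,,
\label{eff}
\end{equation}
where $c=1-3r^2/2$ in the bursts and $c=1$ elsewhere. We take $r$ so large that $\int_0^Tc<0$. The period map of eq.~(\ref{eff}) is then a contraction, and so is the exact one, on the above interval, for large $\omega$. Consequently, eq.~(\ref{weak}) applies. Since $y$ has no component at $\Omega$, $G_0$ tends as $\omega\to\infty$ to its value for eq.~(\ref{eff}).

Next we let $r\to\infty$. In a burst we have $k\ge|c|$ and $|z(t)|\le|z(t_b)|e^{-|c|(t-t_b)}+A/|c|$. Hence each burst resets $z$ to zero, and $J(t,t')\to0$ whenever $(t,t')$ overlaps a burst. In the limit, $z$ and $h$ vanish during the bursts, and the two free intervals of a period are mirror images of each other. On the one given by $|t|\le\tau=\theta/\Omega$,
\begin{gather}
\dot z=z-z^3+F(t)\,,\qquad z(-\tau)=0\,,\label{free}\\
h(t)=\int_t^\tau\dd t'\,e^{-i\Omega t'}J(t,t')\,.\label{hfree}
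\end{gather}
By dominated convergence, the limit of $G$ as $D\to0$, $\omega\to\infty$ and $r\to\infty$, taken in this order, is
\begin{equation}
G_\infty=\frac{4\Omega}{\pi A^2}\,
\frac{\big|\int_{-\tau}^\tau\dd t\,ze^{-i\Omega t}\big|^2}{\int_{-\tau}^\tau\dd t\,|h|^2}\,.
\label{ginf}
\end{equation}

In order to bound this expression, we define $\alpha>0$, $\ell$ and $\sigma$ by
\begin{gather}
\alpha(1+\alpha)=A\cos\theta\,,\qquad \ell=2\ln(1+1/\alpha)\,,\nonumber\\
\sigma=\max\{1,A/(2\alpha)\}\,,
\end{gather}
and assume that $\Omega\ell\le\theta$. While $0\le z\le1$, the velocity $v=\dot z$ satisfies
\begin{equation}
v\ge z(1-z)+A\cos\theta=(z+\alpha)(1+\alpha-z)\,.
\label{vel}
\end{equation}
Thus $z$ reaches $1$ at a time $t_1\le-\tau+\ell\le0$. Afterwards $z\ge1$, because $F>0$. It follows that
\begin{equation}
\int_{-\tau}^\tau\dd t\,z\cos\Omega t\ge\frac{2\sin\theta}{\Omega}-\ell>0\,.
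\label{num}
\end{equation}
For $t\ge t_1$ we have $k\ge2$, and so $|h|\le1/2$. Before $t_1$ the signal $F$ is increasing, so that $\dot v\ge-kv$ and $J(t,t')\le v(t')/v(t)$ for $t\le t'\le t_1$. Splitting eq.~(\ref{hfree}) at $t_1$ and using $v(t_1)\le A$, we get
\begin{equation}
|h|\le\frac{1-z+A/2}{v}\le\sigma\,\frac{1+\alpha-z}{v}\qquad(t\le t_1)\,.
\end{equation}
With $\dd t=\dd z/v$, eq.~(\ref{vel}) and partial fractions give
\begin{align}
\int_{-\tau}^\tau\dd t\,|h|^2&\le\frac\tau2+\int_0^1\frac{\sigma^2\,\dd z}{(z+\alpha)^3(1+\alpha-z)}\nonumber\\
&\le\frac\tau2+\sigma^2\Big(\frac1{2\alpha^2}+\frac1\alpha+\ell\Big)\,.
\label{den}
\end{align}
Inserting eqs.~(\ref{num}) and (\ref{den}) into eq.~(\ref{ginf}), we obtain
\begin{equation}
G_\infty\ge\frac{32}{\pi A^2}\,
\frac{(\sin\theta-\Omega\ell/2)^2}{\theta+\Omega\sigma^2(\alpha^{-2}+2\alpha^{-1}+2\ell)}\,.
\label{lower}
\end{equation}
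This is our first main result. Any number smaller than its right-hand side is exceeded by the exact gain of eq.~(\ref{lang}) for suitable finite $r$ and $\omega$ and all sufficiently small $D>0$.

As an example, let us take $A=0.1$ and $\Omega=0.005$, the signal for which the gain $1.2$ was obtained in~\cite{cas07}. We choose $\theta=\pi/4$ and $\omega=N\Omega$, with $N$ a multiple of $8$. Then eq.~(\ref{burst}) is the HF signal $N\Omega r\cos N\Omega t$ of that reference, with a large $r$, switched off half of the time. We have $\alpha\approx0.06631$, $\ell\approx5.555$ and $\sigma=1$, and eq.~(\ref{lower}) gives $G_\infty>229$.

Slower signals do better still. As $\Omega\to0$, the bound tends to $32\sin^2\theta/(\pi A^2\theta)$. Its largest value is $K/A^2$, where
\begin{equation}
K=\frac{32}{\pi}\max_{0<\theta\le\pi/2}\frac{\sin^2\theta}{\theta}\approx7.381\,.
\label{K}
\end{equation}
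The maximum is attained when $\tan\theta=2\theta$, i.e., for bursts filling about $26\%$ of the time. Since $K/A_{\rm th}^2>49$, gains above $49$ are attainable at every subthreshold amplitude.

We now show that the constant $K$ cannot be improved. From here on $D>0$ and the waveform of $Y$ are arbitrary. Let $w(t)$ be a bounded, nonanticipating and absolutely continuous process for which $\mathcal Lw=\dot w+kw$ has finite norm. Let $\hat h$ be eq.~(\ref{h}) without the conditional average. It satisfies $\dd\hat h/\dd t=k\hat h-e^{-i\Omega t}$, whence $\dd(\hat hw)/\dd t=\hat h\mathcal Lw-we^{-i\Omega t}$. On averaging, $\hat h$ may be replaced by $h$, and the total derivative drops out:
\begin{equation}
\av{we^{-i\Omega t}}=\av{h\,\mathcal Lw}\,.
\label{dual}
\end{equation}
Long-time averages are taken along a subsequence if necessary. By the Cauchy-Schwarz inequality, each $w$ gives a lower bound on $\|h\|$. This step is the usual one in fluctuation-response inequalities~\cite{dec25,vu26}. The difficulty is to find a $w$ for which $\|\mathcal Lw\|$ remains small however large $Y$ and $D$ may be.

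Suppose that $Y$ has period $T/2$. Let $x_\pm$ be the asymptotic processes driven by $\pm F$, with the same $Y$ and the same realisation of the noise. Since $x_-(t)$ has the statistics of $x_+(t+T/2)$, the corresponding processes $h_\pm$ have the same norm $\|h\|$. Writing $x_\pm=m\pm u$, we also have $M=2|\av{ue^{-i\Omega t}}|$. Neither $Y$ nor $\xi$ appears in the equation for $u$,
\begin{equation}
\dot u=u(1-u^2-3m^2)+F\,.
\label{u}
\end{equation}
Therefore $|u|\le a$, where $a\le1+A/2$ is the largest root of $a^3-a=A$. With $n=6mu$, the operators $\mathcal L_\pm$ associated with $x_\pm$ give
\begin{equation}
\mathcal L_\pm u=u(2u^2\pm n)+F\,.
\label{Lu}
\end{equation}

To control the unbounded term $n$, we introduce a process $q(t)$ through
\begin{equation}
\dot q=np-4u^2q\,,\qquad p=\tfrac12-2q^2\,,\qquad q(0)=0\,.
\label{q}
\end{equation}
At $q=\pm1/2$ we have $\dot q=\mp2u^2$, so that $|q|\le1/2$ and $0\le p\le1/2$ at all later times. Our choice is
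\begin{equation}
w_\pm=e^{i\Omega t}|u|(1\mp q)\,.
\end{equation}
From eqs.~(\ref{Lu}) and (\ref{q}), for almost every $t$,
\begin{align}
e^{-i\Omega t}\mathcal L_\pm w_\pm={}&|u|(E_0\pm E_1)\nonumber\\
&+(1\mp q)(F\,\mathrm{sgn}\,u+i\Omega|u|)\,,
\label{Lw}
\end{align}
where $E_0=2u^2-nq$ and $E_1=n(1-p)+2u^2q$. Consider the bounded function $V=u^4(5/2+6q^2)$. Using eqs.~(\ref{u}) and (\ref{q}), together with $3m^2u^2=n^2/12$, we find the identity
\begin{align}
&u^2(E_0^2+E_1^2)+\dot V=10u^4-6u^6+q^2(24u^4-68u^6)\nonumber\\
&\qquad+8u^4nqp-\Delta u^2n^2+(10+24q^2)Fu^3\,,
\label{ident}
\end{align}
in which
\begin{equation}
\Delta=\tfrac56+q^2-(1-p)^2=\tfrac1{12}+\tfrac32p-p^2\ge p\,.
\end{equation}
Completing the square, the two terms containing $n$ add up to at most $16pq^2u^6\le8q^2u^6$. Apart from the term in $F$, the right-hand side of eq.~(\ref{ident}) is thus at most $10u^4-6u^6+q^2(24u^4-60u^6)$. This is linear in $q^2$, so it suffices to examine $q^2=0$ and $q^2=1/4$. The maximum of $10|u|^3-6|u|^5$ is $4$, attained at $|u|=1$. That of $16|u|^3-21|u|^5$ is below $2$, attained at $u^2=16/35$. Hence the expression never exceeds $4|u|$. Since $\av{\dot V}=0$, we conclude that
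\begin{equation}
\av{u^2(E_0^2+E_1^2)}\le4\av{|u|}+16a^3A\,.
\end{equation}

In eq.~(\ref{Lw}) the term in $\Omega$ is imaginary and the rest is real. Therefore
\begin{equation}
\tfrac12\sum_\pm\|\mathcal L_\pm w_\pm\|^2\le4\av{|u|}+C(A+\Omega^2)\,,
\end{equation}
with an absolute constant $C$. We now add the two versions of eq.~(\ref{dual}). As $w_++w_-=2|u|e^{i\Omega t}$, the Cauchy-Schwarz inequality gives
\begin{equation}
\av{|u|}^2\le\|h\|^2\big[4\av{|u|}+C(A+\Omega^2)\big]\,.
\label{hlow}
\end{equation}
It remains to bound $M$. Let us write $\av{|u|}=2a\vartheta/\pi$, with $0<\vartheta\le\pi/2$. For some phase $\psi_0$ we have $M\le2\av{|u|\,|\cos(\Omega t+\psi_0)|}$. At fixed $\av{|u|}$, this is largest when $|u|=a$ within a phase distance $\vartheta$ of the extrema of the cosine, and $u=0$ elsewhere. Thus $M\le(4a/\pi)\sin\vartheta$. Together with eqs.~(\ref{gain}) and (\ref{hlow}), this yields $A^2G\le32a\sin^2\vartheta/(\pi\vartheta)+4C(A+\Omega^2)$, and so
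\begin{equation}
A^2G\le K+C(A+\Omega^2)\,.
\label{upper}
\end{equation}

Equation~(\ref{upper}) is our second main result. Its constant $C$ is absolute, and it holds for every $D>0$ and every $Y$ of period $T/2$. This includes the bursts and all monochromatic signals at even multiples of $\Omega$. Let $G_{\max}(A,\Omega)$ be the supremum of the gain over all these $Y$ and $D$. Combining eqs.~(\ref{lower}) and (\ref{upper}), we arrive at
\begin{equation}
A^2G_{\max}(A,\Omega)\to K\quad\text{as }A\to0,\ \ \Omega/A^2\to0\,.
\label{sharp}
\end{equation}
In this limit, HF bursts are optimal.

It is worth noting that the power $A^{-2}$ cannot be improved at any $\Omega$, or with any other period $T/N$. To see this, let $x_-$ be instead the process driven by $Y$ and $\xi$ alone, which has no line at $\Omega$. Then $M=4|\av{ue^{-i\Omega t}}|$, and eqs.~(\ref{u}) and (\ref{Lu}) hold with $F/2$ in place of $F$. From $\av{u^3\dot u}=0$ we get $3\av{m^2u^4}=\av{u^4-u^6+Fu^3/2}$, so $\|\mathcal L_+u\|$ is bounded by an absolute constant. Equation~(\ref{dual}) with $w=u$ then gives $M\le C\|h\|$, i.e., $G\le C/A^2$.

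One may ask whether the gating is essential for an unbounded gain. To show that it is not, we return to the waveform of~\cite{cas07},
\begin{equation}
Y(t)=B\cos(N\Omega t+\varphi)\,,
\label{mono}
\end{equation}
with any fixed $N\ge3$ and any fixed $\varphi$. Its extrema occur at the times $s_j=(j\pi-\varphi)/(N\Omega)$, the maxima corresponding to even $j$. We choose $0<\beta<1/2$ such that none of the finitely many numbers $\mu_j=(-1)^j\cos\Omega s_j-\beta$ vanishes, and $\rho>0$ such that $3\rho^2<\min_j|\mu_j|$. We then set
\begin{equation}
B=A_{\rm th}-\beta A\,,\qquad\Omega=\kappa A\,,
\label{tune}
\end{equation}
where the constant $\kappa$ will be fixed shortly. Both signals are subthreshold. Henceforth $A$ is small, and $C$ and $b$ may depend on $N$ and $\varphi$ but not on $A$. We call an extremum active if $\mu_j>0$. Among $N\ge3$ equally spaced phases, one has cosine at least $1/2$ and one has cosine at most $-1/2$. Hence there are both active maxima, all in the half-period where $F>0$, and active minima, all in the half-period where $F<0$.

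In view of eq.~(\ref{weak}), we study the noiseless dynamics, using the scales typical of a slow passage near threshold (see, e.g.,~\cite{ber02}). Periodic solutions exist and lie in the invariant interval $|x|\le2$. In terms of $\eta=x+1/\sqrt3$, and for even $j$,
\begin{gather}
\dot\eta=\eta^2(\sqrt3-\eta)+\gamma(t)\,,\qquad k=3\eta^2-2\sqrt3\,\eta\,,\label{eta}\\
\gamma(t)=A(\cos\Omega t-\beta)-B[1-\cos N\Omega(t-s_j)]\,.\label{gam}
\end{gather}
Equation~(\ref{gam}) shows that there are constants $Z_1>Z_2>0$, independent of $\kappa$ and $A$, with the following properties. Outside the windows $\Omega|t-s_j|\le Z_1\sqrt A$ around the active maxima, $\gamma\le-2\rho^2A$. Inside each window, both $|\gamma|$ and $\int|\dot\gamma|\,\dd t$ are at most $CA$. In its central part $\Omega|t-s_j|\le Z_2\sqrt A$, we have $\gamma\ge\rho^2A$.

Outside these windows, $\dot\eta<0$ at $\eta=-\rho\sqrt A$. A solution therefore cannot leave the region $\eta\le-\rho\sqrt A$, in which $k\ge\lambda=2\sqrt3\rho\sqrt A$. In the central part of a window, by contrast, $\dot\eta\ge\eta^2/7+\rho^2A$ as long as $x\le1$. Every solution thus reaches $x\ge1$ within a time $\pi\sqrt7/(\rho\sqrt A)$, which is the duration of that part if we fix $\kappa=2Z_2\rho/(\pi\sqrt7)$. The solution then stays in $x\ge1$, where $k\ge2$, for as long as $F+Y\ge0$, which is a time of at least $b/A$. The same statements hold for $-x$ and the active minima. Consequently, every periodic solution jumps exactly twice per period, in the windows of the first active maximum and of the first active minimum. At all other times, $k\ge\lambda$.

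Let us examine the upward jump, the other one being analogous. Let $t_0$ be the beginning of its window, $t_1$ the first time at which $\eta=\Lambda\sqrt A$, and $t_2$ the first time at which $x=1$. The constant $\Lambda$ is chosen so large that, by eq.~(\ref{eta}), $v=\dot x\ge A$ between $t_1$ and $t_2$. On $[t_0,t_1]$ we have $k\ge-C\sqrt A$ for a time of at most $C/\sqrt A$, so that $J\le C$. On $[t_1,t_2]$, the relation $\dot v=-kv+\dot\gamma$ gives
\begin{equation}
J(t,t')=\frac{v(t')}{v(t)}\exp\Big[-\int_t^{t'}\frac{\dot\gamma}{v}\Big]\le\frac{Cv(t')}{A}\,.
\end{equation}
Hence, for $t_0\le t\le t_2$,
\begin{equation}
J(t,t_2)\le\frac CA\,,\qquad\int_t^{t_2}\dd t'\,J(t,t')\le\frac CA\,.
\label{jump}
\end{equation}
Each jump is followed by a contraction by the factor $e^{-2b/A}$, so $J(0,T)\le(C/A)^2e^{-4b/A}<1$ for every periodic solution. A smooth map of the line whose fixed points are all linearly stable has at most one of them. The periodic solution is therefore unique, and eq.~(\ref{weak}) applies.

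On this solution, let $H(t)=\int_t^\infty\dd t'\,J(t,t')\ge|h(t)|$, and let $H^*$ be its maximum. We have $H(t_2)\le1/2+e^{-2b/A}H^*$. By eq.~(\ref{jump}), $H\le(C/A)(1+e^{-2b/A}H^*)$ during a jump. Between jumps,
\begin{equation}
H(t)\le\lambda^{-1}+e^{-\lambda(t_0-t)}H(t_0)\,,
\end{equation}
where $t_0$ refers to the next jump. These bounds imply $H^*\le C/A$. As a jump lasts at most $C/\sqrt A$ and $T=2\pi/(\kappa A)$, they also give
\begin{equation}
\|h\|^2\le\frac CT\Big(A^{-5/2}+\frac T{\lambda^2}+\frac1{A^2\lambda}\Big)\le CA^{-3/2}\,.
\label{hmono}
\end{equation}

Finally, we show that $M$ does not vanish as $A\to0$. Put $\psi=\Omega t$, and let $X_+(\psi)$ and $X_-(\psi)$ be the largest and smallest roots of $X^3-X=A_{\rm th}\cos(N\psi+\varphi)$. Near any phase that is not an extremum of $Y$, the force becomes constant over ever longer times, while the solution is confined to one side of the interval $|x|<1/\sqrt3$. Hence it converges to $X_+$ on one of the two arcs delimited by the jumps, and to $X_-$ on the other. The functions $X_\pm$ have period $2\pi/N$, and so they have no first harmonic. It follows that
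\begin{equation}
M\to\frac1\pi\Big|\int_I\dd\psi\,(X_+-X_-)e^{-i\psi}\Big|\,,
\end{equation}
where $I$ may be taken to be the shorter arc. Its length is positive and at most $\pi$, and $X_+>X_-$. Measuring $\psi$ from the midpoint of $I$, the integral has a positive real part. With eqs.~(\ref{gain}) and (\ref{hmono}), this proves our third main result:
\begin{equation}
\lim_{D\to0}G\ge b\,A^{-1/2}
\label{third}
\end{equation}
for all sufficiently small $A$. The gain of the model studied in~\cite{cas07} is therefore unbounded, for every frequency ratio $N\ge3$ and every phase $\varphi$. Notice that here $N\Omega$ exceeds $\Omega$ but is small compared with the intrawell relaxation rate. This regime lies outside the averaging limit of that reference.

In conclusion, we have proved that an auxiliary signal with no line at the frequency of interest can give arbitrarily large SR gains for subthreshold sinusoids in a single double well. Bursts of a strong HF signal satisfy the explicit bound~(\ref{lower}), which replaces the gain $1.2$ of~\cite{cas07} by more than $229$ for the same sinusoid. For weak and slow sinusoids they attain $K/A^2$, the asymptotic optimum over all auxiliary signals of half the period and all noise strengths. A monochromatic auxiliary signal already gives a growth at least as fast as $A^{-1/2}$. These large gains are established for weak noise, without an explicit range of $D$, and with an auxiliary signal locked to the signal of interest. They arise because the system turns the sign of that signal into a large and stable output, and they do not imply that the output carries more information than the input. The optimal exponent for monochromatic auxiliary signals, and the optimal constant for sinusoids that are not slow, remain open.

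\end{document}
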